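\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ep}{\E_\psi}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Counting the colourings of a preferential attachment graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the preferential attachment graph in which each new vertex has $m\ge2$ edges and older vertices are chosen with probability proportional to their degree plus $\delta>0$. Its degrees follow a power law with exponent $3+\delta/m$. We give a deterministic fully polynomial-time approximation scheme for its number of proper $q$-colourings, with $q$ independent of the size of the graph. If $\nu$ is the branching rate of the local limit, the scheme works for large $q$ whenever $\nu\le(1-\eta)(q-1)^2$, where $\eta>0$ is arbitrary. This is asymptotically the Kesten--Stigum bound. We also show that, for large $q$, the number of colourings has its Bethe growth rate when $\nu<(q-1)^2$, and a strictly smaller rate when $\nu\ge2(q-1)^2$.
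\end{abstract}

\section{Introduction}

Approximating the number of proper $q$-colourings of a graph is one of the central problems of approximate counting. Most guarantees for it require $q$ to be at least the maximum degree. For sparse random graphs one wants a condition involving only the typical branching of the graph. Such conditions are now known for random regular graphs and for the Erd\H os--R\'enyi graph $G(n,d/n)$, where deterministic counting is possible up to the condensation threshold \cite{ER}.

In those two models the vertices are exchangeable and the degrees are at most logarithmic. Scale-free networks have neither property. In the preferential attachment graph \cite{BA}, the oldest vertices have polynomially large degrees, the edges are dependent, and the number of short cycles diverges. To our knowledge it has been open whether the colourings of this graph can be counted in polynomial time for any constant number of colours, apart from the case of trees.

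The aim of this paper is to settle this question for every power-law exponent above $3$. The number of colours we need is of the order of the \emph{square root} of the branching rate. We prove that this is also the order at which a phase transition occurs in the number of colourings. We first define the model and then state the results.

\subsection{Definition of the model}

Fix an integer $m\ge2$ and a real $\delta>0$. The graph $G_1$ is a single vertex, and $G_2$ consists of vertices $1,2$ joined by $m$ edges. For $t\ge3$, we obtain $G_t$ from $G_{t-1}$ by adding a vertex $t$ and attaching $m$ edges to it, one after another. The other endpoint $U_{t,j}$ of the $j$th edge equals $v<t$ with probability proportional to the current degree of $v$ plus $\delta$. Parallel edges are kept. The degrees follow a power law with exponent $3+\delta/m$, and the maximum degree is of order $n^{m/(2m+\delta)}$; see \cite{H}. Put
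\begin{equation}\label{nu}
b=m+\delta,\qquad \chi=\frac{b}{2m+\delta}\in\Big(\frac12,1\Big),\qquad
\nu=\frac{2b}{\delta}\Big(m+\sqrt{m(m-1)(1+1/b)}\Big).
\end{equation}
The number $\nu$ is the branching rate of the local limit, and $1/\nu$ is its percolation threshold \cite{HHR}. We use only the formula \eqref{nu}.

The proofs rely on the following representation, due to Berger, Borgs, Chayes and Saberi \cite{BBCS}; see also \cite[Vol.~2, Chapter~5]{H}. Let $\psi_1=1$, and let $\psi_t$, $t\geq2$, be independent with law $\mathrm{Beta}(b,(2t-3)m+(t-1)\delta)$. Define probability measures $\pi_t$ on $[t]=\{1,\dots,t\}$ by
\begin{equation}\label{pi}
\pi_t(v)=\psi_v\prod_{v<u\le t}(1-\psi_u).
\end{equation}
Then the process can be realized so that, given $\psi=(\psi_t)_{t\ge1}$, the endpoints $U_{t,j}$ are independent and $U_{t,j}$ has law $\pi_{t-1}$. We write $\Ep$ for expectation given $\psi$.

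Let $\xi_t=t\psi_t/\chi$. Every moment of $\xi_t$ converges to that of a Gamma variable $\Gamma$ with shape $b$ and mean $1$. Thus $\E\Gamma^2=1+1/b$ and $\E(1+\Gamma)^3\le12$. Also $\E\xi_t=1+O(1/t)$. By independence,
\begin{equation}\label{series}
\sum_{t\ge2}\frac{\xi_t^j-\E\xi_t^j}{t-1}\quad\text{converges almost surely, for } j=1,2,3.
\end{equation}

\subsection{Heuristics and main results}

Let $Z_n$ be the number of proper $q$-colourings of $G_n$. If the $m(n-1)$ edges were independent constraints, $Z_n$ would equal the \emph{Bethe approximation}
\[
B_n=q^n(1-1/q)^{m(n-1)}.
\]
To see informally when this should be accurate, take two colourings and let $N$ be their squared, centred overlap, with vertex $v$ weighted by $\pi_t(v)$. Adding a vertex multiplies the contribution of the pair to the second moment of $Z_t/B_t$ by about $1+m(m-1)N/(2q^2)$. On the other hand, new vertices dilute the weight of old ones, and $tN$ contracts at rate $(2\chi-1)/t$. We can therefore hope to compensate the gain by a factor $e^{htN}$. A second-order expansion, with $k$ proportional to $h$, leads to the condition
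\[
m(m-1)+2mk+(1+1/b)k^2<\frac\delta b\,(q-1)^2k .
\]
This has a solution $k>0$ exactly when $\nu<(q-1)^2$, which is the Kesten--Stigum condition for colourings. Our main result gives an algorithm in almost all of this range.

\begin{theorem}\label{main}
For every $m\ge2$ and $\eta\in(0,1)$ there is $q_0=q_0(m,\eta)$ with the following property. Fix $q\ge q_0$ and $\delta>0$ such that
\[
\nu\le(1-\eta)(q-1)^2 .
\]
There are a constant $C$ and a deterministic algorithm such that, almost surely, for all sufficiently large $n$:
\begin{itemize}
\item[(a)] $n^{-C}\le Z_n/B_n\le n^C$;
\item[(b)] for every $\eps\in(0,1)$, on input $(G_n,\eps)$ the algorithm returns $\widehat Z$ with $|\widehat Z-Z_n|\le\eps Z_n$ in time at most $(n/\eps)^C$.
\end{itemize}
The algorithm does not need the arrival order of the vertices.
\end{theorem}

In particular, for every $m\ge 2$ and $\delta>0$, every sufficiently large constant $q$ is covered. The next theorem shows that the Bethe approximation breaks down within a factor $2$ of the Kesten--Stigum bound.

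\begin{theorem}\label{transition}
For every $m\ge2$ there is $q_1=q_1(m)$ such that the following holds for $q\ge q_1$ and $\delta>0$.
\begin{itemize}
\item[(a)] If $\nu<(q-1)^2$, then $n^{-1}\log(Z_n/B_n)\to0$ in probability.
\item[(b)] If $(q-1)^2<2mb/\delta$, then there is $c>0$ such that $\limsup_n n^{-1}\log(Z_n/B_n)\le-c$ almost surely. This applies whenever $\nu\ge2(q-1)^2$.
\end{itemize}
\end{theorem}

The last sentence follows from \eqref{nu}, since $m(m-1)(1+1/b)<m^2$. For fixed $m$ and large $q$, the transition therefore takes place at $\delta$ of order $q^{-2}$. We have not closed the remaining gap.

\begin{conj}
For large $q$, the conclusion of Theorem \ref{transition}(b) holds whenever $\nu>(q-1)^2$.
\end{conj}

\subsection{Related work}

On $G(n,d/n)$ with $d$ large, Efthymiou \cite{Ef} gave an approximate sampler for $q\ge(1+\eps)d$, and Galanis and Zhang \cite{GZ} reached the non-reconstruction range. Li and Yang \cite{LY} obtained deterministic counting on graphs of unbounded degree, including $G(n,d/n)$, from spatial mixing. The closest result to Theorem \ref{main} is the approximation scheme of \cite{ER} for $G(n,d/n)$ below condensation. It builds on work of Bencs, Huang, Lee, Liu and Regts for random regular graphs, which is described there. On random graphs with prescribed unbounded degrees, algorithms for the \emph{ferromagnetic} Potts model are given in \cite{BG,GGS}.

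In $G(n,d/n)$, condensation occurs at $d\sim2q\log q$ \cite{Cond}, far below the Kesten--Stigum bound. Theorem \ref{transition} shows that preferential attachment behaves differently: the Bethe approximation survives up to branching rate of order $q^2$.

We borrow several ideas. Recovering a partition function from logarithmically many Taylor coefficients, and the change of variable that we use for it, are due to Barvinok \cite{Bar}. Second moments at complex parameters were used for average-case counting in \cite{EM,BHL}. Those papers prove the absence of zeros and expand the logarithm. We expand the partition function itself, as was done for spin glasses in \cite{HLMM}. The overlap analysis of the second moment goes back to Achlioptas and Naor \cite{AN}, and the comparison with a planted model in Section \ref{sec3} is in the spirit of \cite{AC,Cond}. The correction of coefficients in Lemma \ref{lyap} is an instance of the perturbed test function method of stochastic averaging.

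\section{Proof of Theorem \ref{main}}

From now on, $C$ denotes a deterministic constant and $K$ an almost surely finite function of $\psi$. Both may depend on the fixed parameters and change from line to line.

For colours $c,c'\in[q]$, let $g(c,c')=(1-q\one_{\{c=c'\}})/(q-1)$. Define the polynomial
\begin{equation}\label{R}
R_n(z)=q^{-n}\sum_{\sigma\in[q]^n}\ \prod_{uv\in E(G_n)}\big(1+z\,g(\sigma_u,\sigma_v)\big),
\end{equation}
and write $R_n=R_n(1)$. Then $R_n=Z_n/B_n$. The proof has two parts: an upper bound on $R_n(z)$ near the segment $[0,1]$, and a lower bound at its endpoint.

\begin{prop}\label{upper}
If $q$ is large enough in terms of $m$ and $\nu<(q-1)^2$, there is $\iota\in(0,1)$ such that, almost surely,
\[
\Ep|R_n(z)|^2\le Kn^C\qquad\text{for all $n$ and all $z\in\mathbb C$ with }\operatorname{dist}(z,[0,1])\le\iota .
\]
\end{prop}

\begin{prop}\label{lower}
Under the assumptions of Theorem \ref{main}, there is a constant $\theta>0$ such that, almost surely, $\Ep R_n^{-\theta}\le Kn^C$ for all $n$.
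\end{prop}

These are proved in Sections \ref{secup} and \ref{seclow}. We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
There are $\beta>1$ and a polynomial $p$ with rational coefficients such that $p(0)=0$, $p(1)=1$, and $p$ maps $\{|w|\le\beta\}$ into the $\iota$-neighbourhood of $[0,1]$. Indeed, on the closed unit disc the function $\log(1-\alpha w)/\log(1-\alpha)$ stays within distance $O(1/|\log(1-\alpha)|)$ of $[0,1]$. Take a rational $\alpha<1$ close to $1$, truncate the power series, and normalize its value at $1$.

Write $R_n(p(w))=\sum_jc_jw^j$. Parseval's identity and Proposition \ref{upper} give $\Ep\sum_j|c_j|^2\beta^{2j}\le Kn^C$. By the two propositions, Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{good}
n^{-C}\le R_n\le n^C,\qquad |R_n(-\iota)|\le n^C,\qquad |c_j|\le n^C\beta^{-j}\quad\text{for all }j.
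\end{equation}
This proves (a). It also shows that $\sum_{j\le\ell}c_j$ approximates $R_n$ with relative error at most $\eps$, where $\ell=\lceil C'\log(n/\eps)\rceil$ for a suitable constant $C'$. Since $p(0)=0$, this sum is determined by the coefficients of $R_n(z)$ of degree at most $\ell$. It remains to compute those.

Orient the edges arbitrarily. A \emph{flow} is a map $F:E(G_n)\to\mathbb Z_q$ with equal inflow and outflow at each vertex. Let $|F|$ be the size of its support. Substituting
$g(c,c')=-(q-1)^{-1}\sum_{j=1}^{q-1}e^{2\pi \mathrm{i}j(c-c')/q}$
in \eqref{R} and summing over $\sigma$ gives the classical expansion
\[
R_n(z)=\sum_{F\text{ flow}}\Big(\frac{-z}{q-1}\Big)^{|F|}.
\]
All terms are positive at $z=-\iota$. By \eqref{good}, the number of flows with $|F|\le\ell$ is therefore at most $n^C((q-1)/\iota)^\ell$, which is polynomial in $n/\eps$.

These flows can be listed in time polynomial in $n$ and their number. First list all cycles of length at most $\ell$, including those formed by two parallel edges. This is done by backtracking, extending a path only if a breadth-first search shows that it can be completed to such a cycle. Each cycle supports a flow, so this takes polynomial time. Next, start from the zero flow and repeatedly add multiples of the listed cycles, keeping each new flow whose support has size at most $\ell$. Every required flow is found. Indeed, the support of a nonzero flow contains a cycle, and subtracting a suitable multiple of that cycle strictly shrinks the support.

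The algorithm returns $B_n\sum_{j\le\ell}c_j$, computed in exact rational arithmetic.
\end{proof}

\subsection{A Lyapunov inequality}

Fix $L\ge1$ and consider $L$ colour assignments $\sigma^1,\dots,\sigma^L$, not necessarily proper. Write $x_v=(\sigma^1_v,\dots,\sigma^L_v)$. The letter $S$ ranges over the nonempty subsets of $[L]$. For $x\in[q]^L$, let $e_S(x)$ be the function on $[q]^S$ given by
\[
e_S(x)(y)=\prod_{i\in S}\big(\one_{\{x^i=y^i\}}-1/q\big),
\]
and put $e(x)=(e_S(x))_S$. The \emph{profile} at time $t$ is $Y^{(t)}=\sum_v\pi_t(v)e(x_v)$. By \eqref{pi},
\begin{equation}\label{rec}
Y^{(t)}=(1-\psi_t)Y^{(t-1)}+\psi_te(x_t).
\end{equation}

For a profile $Y=(Y_S)_S$, put $N_S=\|Y_S\|^2\le1$ and $r=\|Y\|\le2^{L/2}$, with Euclidean norms. Write $Y_S(x)$ for the value of $Y_S$ at the restriction of $x$ to $S$. Since $Y_S$ sums to zero in each coordinate, $Y_S(x)$ is also the inner product of $Y_S$ with $e_S(x)$. For the same reason, if $x$ is uniform on $[q]^L$, then
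\begin{equation}\label{orth}
\E_xY_S(x)=0,\qquad \E_xY_S(x)Y_{S'}(x)=\one_{\{S=S'\}}q^{-|S|}N_S,\qquad \E_x|Y_S(x)|^3\le r^3/q .
\end{equation}

Given $z_1,\dots,z_L\in\mathbb C$, let $\zeta_S=\prod_{i\in S}(-z_iq/(q-1))$ and $f(Y,x)=1+\sum_S\zeta_SY_S(x)$. Expanding the product shows that the mean weight of an edge from vertex $t$ is
\begin{equation}\label{f}
\sum_v\pi_{t-1}(v)\prod_{i=1}^L\big(1+z_ig(\sigma^i_t,\sigma^i_v)\big)=f(Y^{(t-1)},x_t)=:f_t .
\end{equation}
We use potentials of the form
\begin{equation}\label{phi}
\varphi(Y)=\sum_Sh_SN_S+h_*r^3,\qquad 0\le h_S,h_*\le6m,
\end{equation}
and abbreviate $k_S=2\chi h_S$. The cubic term will absorb all errors beyond second order.

\begin{lemma}\label{step}
There are a constant $C$ and a sequence $\eps_q\to0$, depending only on $m$ and $L$, with the following property. Let $d\in\{m,m+1\}$, let $|\zeta_S|\le2$ for all $S$, and let $\varphi$ be as in \eqref{phi}. Then, for every profile $Y$ and with $\xi=\xi_t$,
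\[
\log\E_x\Big[|f(Y,x)|^d\,e^{t\varphi((1-\psi_t)Y+\psi_te(x))}\Big]
\le(t-1)\varphi(Y)+\sum_SP_S(\xi)N_S+P_*(\xi)r^3+\frac{C\xi^2}t,
\]
where
\begin{align*}
A_S(\xi)&=d(d-1)(\Re\zeta_S)^2+d(\Im\zeta_S)^2+2d(\Re\zeta_S)k_S\xi+k_S^2\xi^2,\\
P_S(\xi)&=\tfrac12q^{-|S|}A_S(\xi)+h_S-k_S\xi,\\
P_*(\xi)&=h_*(1-3\chi\xi)+\eps_q(1+\xi)^3 .
\end{align*}
\end{lemma}

\begin{proof}
Constants in this proof depend only on $m$ and $L$. The Hessian of $\varphi$ is bounded on the ball of radius $2^{L/2}$, and $t\psi_t=\chi\xi$. Hence
\[
t\varphi\big((1-\psi_t)Y+\psi_te(x)\big)\le t\varphi(Y)+D(x)-\xi\sum_Sk_SN_S-3\chi\xi h_*r^3+\frac{C\xi^2}t,
\]
where $D(x)=\xi\sum_S(k_S+3\chi h_*r)Y_S(x)$. Put $\rho=(1+\xi)r$ and $\mathcal A=\frac12\sum_Sq^{-|S|}A_S(\xi)N_S$. It suffices to prove that
\begin{equation}\label{goal}
\log\E_x\big[|f|^de^{D}\big]\le\mathcal A+\eps_q\rho^3 .
\end{equation}
Let $W=f-1$. Both $|W|$ and $|D|$ are at most $C(1+\xi)\sum_S|Y_S(x)|\le C\rho$. Fix $\Lambda\ge1$.

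Suppose first that $\rho\le\Lambda$. Then $W$ and $D$ range over a bounded set, so
\[
|1+W|^de^D=1+d\Re W+D+\tfrac{d(d-1)}2(\Re W)^2+\tfrac d2(\Im W)^2+dD\Re W+\tfrac12D^2+O_\Lambda(|W|^3+|D|^3).
\]
By \eqref{orth}, the linear terms have mean zero and the remainder has mean $O_\Lambda(\rho^3/q)$. The quadratic terms have mean $\mathcal A+O(\rho^3/q)$, where the error comes from the term $3\chi h_*r$ in $D$. So the left side of \eqref{goal} is at most $\mathcal A+C_\Lambda\rho^3/q$.

If $\rho>\Lambda$, the left side of \eqref{goal} is at most $C\rho$, while $|\mathcal A|\le C\rho^2$. It is therefore at most $\mathcal A+C\rho^3/\Lambda$. Letting $\Lambda$ grow sufficiently slowly with $q$ proves \eqref{goal}.
\end{proof}

We next choose coefficients for which these polynomials have negative means, and then correct for the fluctuations of $\xi_t$. We need two cases:
\begin{itemize}
\item[(I)] $L\ge2$, $d=m$, and $\Delta:=1-\nu/(q-1)^2>0$;
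\item[(II)] $L=1$, $d=m+1$, $\delta>0$ is arbitrary, and $\Delta:=1$.
\end{itemize}

\begin{lemma}\label{lyap}
Let $q$ be large enough in terms of $m$ and $L$, assume (I) or (II), and put $\kappa=\delta\Delta/(16b)$. There are $\iota\in(0,1)$ and an almost surely finite $T=T(\psi)$ with the following property. For each $s\in[0,1]$ there are $\psi$-measurable potentials $\varphi_t$, $t\ge T$, of the form \eqref{phi}, whose coefficients with $|S|=2$ are at least $1/4$, such that
\begin{equation}\label{drift}
\E_{x_t}\Big[|f_t|^d\,e^{t\varphi_t(Y^{(t)})}\Big]\le\exp\Big((t-1-\kappa)\,\varphi_{t-1}(Y^{(t-1)})+\frac{C\xi_t^2}t\Big).
\end{equation}
This holds for all $t>T$, all $x_1,\dots,x_{t-1}$, and all $z_1,\dots,z_L$ within distance $\iota$ of $s$.
\end{lemma}

\begin{proof}
First let all $z_i=s$. Put $\lambda=q/(q-1)$, so that $\zeta_S=(-\lambda s)^{|S|}$. Since $h_S-k_S=-\delta k_S/(2b)$,
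\[
\E P_S(\Gamma)=\tfrac12q^{-|S|}\E A_S(\Gamma)-\frac{\delta k_S}{2b},\qquad
\E A_S(\Gamma)=d(d-1)\zeta_S^2+2d\zeta_Sk_S+(1+1/b)k_S^2 .
\]

For $|S|=1$, choose $k_S=\lambda s\,db/(b+1)+\delta/(4b)$. Completing the square and using $d\le b+1$,
\[
\E A_S(\Gamma)=\lambda^2s^2\,\frac{d(d-1-b)}{b+1}+\Big(1+\frac1b\Big)\Big(\frac\delta{4b}\Big)^2\le\frac32\cdot\frac{\delta k_S}{4b}.
\]
Thus $\E P_S(\Gamma)\le-\delta k_S/(4b)$.

For $|S|\ge2$, choose $k_S=\lambda^2k_0$, where $k_0=\sqrt{m(m-1)/(1+1/b)}\ge1$. By \eqref{nu},
\[
m(m-1)+2mk_0+(1+1/b)k_0^2=k_0\nu\delta/b .
\]
Hence $\E A_S(\Gamma)\le\lambda^{2|S|}k_0\nu\delta/b$. As $\lambda^2/q\le1$, it follows that
\[
\E P_S(\Gamma)\le\frac{\delta k_S}{2b}\Big(\frac\nu{(q-1)^2}-1\Big)=-\frac{\delta\Delta k_S}{2b}.
\]

Finally choose $h_*=1$. Then $\E P_*(\Gamma)\le-1/2+12\eps_q\le-1/4$ for large $q$.

Let $J$ denote an index $S$ or $*$. Since $k_S/2\le h_S\le k_S$, we have shown that
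\[
\E P_J(\Gamma)\le-4\kappa h_J,\qquad \delta/(8b)\le h_J\le3m,\qquad h_S\ge1/2\ \text{ if }|S|\ge2 .
\]
Put $\widehat P_J(\xi)=P_J(\xi)+\kappa h_J(1+\xi)^3/12$, so that $\E\widehat P_J(\Gamma)\le-3\kappa h_J$. By continuity there is $0<\iota\le\delta/(16b)$, independent of $s$, with the following property. If each $z_i$ and each $h_J$ is changed by at most $\iota$, then Lemma \ref{step} still applies, and its polynomials are at most $\widehat P_J(\xi)$ for all $\xi\ge0$.

Define $\varphi_t$ by the coefficients
\[
h_{J,t}=h_J+\sum_{u>t}\frac{\widehat P_J(\xi_u)-\E\widehat P_J(\xi_u)}{u-1}.
\]
The $\widehat P_J$ have degree at most $3$, and their coefficients are bounded uniformly in $s$. By \eqref{series}, there is an almost surely finite $T\ge2$, independent of $s$, such that for $t\ge T$,
\[
|h_{J,t}-h_J|\le\iota,\qquad \E\widehat P_J(\xi_t)\le-2\kappa h_J .
\]
In particular $h_J/2\le h_{J,t}\le2h_J$. For $t>T$ we obtain
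\[
(t-1)h_{J,t}+\widehat P_J(\xi_t)=(t-1)h_{J,t-1}+\E\widehat P_J(\xi_t)\le(t-1-\kappa)h_{J,t-1}.
\]
Now \eqref{drift} follows from \eqref{rec} and Lemma \ref{step} applied to $\varphi_t$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}\label{secup}

By \eqref{series}, almost surely
\begin{equation}\label{logsum}
\sum_{t\le n}\xi_t^2/t\le2\log n+K\qquad\text{for all }n .
\end{equation}
Let $x_1,x_2,\dots$ be independent and uniform. Iterate \eqref{drift} from time $n$ down to time $T$, and bound the remaining factors by $e^{CT}$. In both cases (I) and (II) this gives
\begin{equation}\label{iter}
\E_{x_1,\dots,x_n}\Big[e^{n\varphi_n(Y^{(n)})}\prod_{t=2}^n|f_t|^d\Big]\le Kn^C,\qquad n\ge T,
\end{equation}
uniformly in $s$ and in the admissible $z_i$.

Take case (I) with $L=2$, $z_1=z$ and $z_2=\bar z$. The edges are independent given $\psi$, so \eqref{f} gives
\[
\Ep|R_n(z)|^2=\E_{x_1,\dots,x_n}\prod_{t=2}^nf_t^m .
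\]
Since $\varphi_n\ge0$, the proposition follows from \eqref{iter}. The values $n<T$ are covered by increasing $K$. \qed

\subsection{Proof of Proposition \ref{lower}}\label{seclow}

Take case (I) with $s=z_1=\dots=z_L=1$, where $L$ is chosen below, and assume $q\ge2m$. Let $\av{\cdot}_t$ denote the average over $L$ independent uniform proper colourings of $G_t$. Profiles inside this bracket are taken at time $t$, and $N_{12}=N_{\{1,2\}}$. Write $\E_{t-1}$ for expectation given $\psi$ and $G_{t-1}$.

We first show that $R_t$ can decrease appreciably only when the overlap is large.

\begin{lemma}\label{ratio}
Let $X_t=R_t/R_{t-1}$ and $A=2\cdot9^m$. Then $X_t\ge1/2$ and
\[
\E_{t-1}X_t^{-1}\le\exp\big(Aq^{-2}\av{N_{12}}_{t-1}\big).
\]
\end{lemma}

\begin{proof}
With $c$ a uniform colour,
\[
X_t=\Big\langle\E_c\prod_{j=1}^m\big(1+g(c,\sigma_{U_{t,j}})\big)\Big\rangle_{t-1}.
\]
The product is nonnegative, and it is at least $1$ for at least $q-m$ values of $c$. Thus $X_t\ge1/2$. Averaging over the endpoints turns the product into the $m$th power of a nonnegative function of $c$ with mean $1$. So $\E_{t-1}X_t\ge1$ by Jensen's inequality.

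For $I\subseteq[m]$, let $W_I(\sigma)=\E_c\prod_{j\in I}(\one_{\{c=\sigma_{U_{t,j}}\}}-1/q)$. This vanishes when $|I|=1$, so
\[
X_t-1=\sum_{|I|\ge2}\Big(\frac{-q}{q-1}\Big)^{|I|}\av{W_I}_{t-1}.
\]
Writing the square of an average with two independent colourings, we get for $|I|\ge2$
\[
\E_{t-1}\av{W_I}_{t-1}^2=\big\langle\E_x\,Y_{\{1,2\}}(x)^{|I|}\big\rangle_{t-1}\le q^{-2}\av{N_{12}}_{t-1},
\]
by \eqref{orth} and $|Y_{\{1,2\}}(x)|\le1$. Minkowski's inequality now gives $\E_{t-1}(X_t-1)^2\le9^mq^{-2}\av{N_{12}}_{t-1}$. Finally, $X^{-1}\le1-(X-1)+2(X-1)^2$ for $X\ge1/2$.
\end{proof}

For $t\ge T$, define
\[
Q_t=R_t^L\,\av{e^{t\varphi_t}}_t\ \ge\ R_t^L .
\]
By \eqref{f} and \eqref{drift}, for $t>T$,
\[
\E_{t-1}Q_t\le R_{t-1}^L\,\av{e^{(t-1-\kappa)\varphi_{t-1}}}_{t-1}\,e^{C\xi_t^2/t}.
\]
The function $y\mapsto\log\av{e^{y\varphi_{t-1}}}_{t-1}$ is convex, so its derivative on $[0,\infty)$ is at least $\av{\varphi_{t-1}}_{t-1}$. Hence
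\[
\E_{t-1}Q_t\le Q_{t-1}\exp\big(-\kappa\av{\varphi_{t-1}}_{t-1}+C\xi_t^2/t\big).
\]
By symmetry, $\av{\varphi_{t-1}}_{t-1}\ge\frac14\binom L2\av{N_{12}}_{t-1}$. Moreover, $\delta/b\ge2m/\nu\ge4/q^2$ and $\Delta\ge\eta$, so $\kappa\ge\eta/(4q^2)$. Therefore
\begin{equation}\label{Qdrift}
\E_{t-1}\frac{Q_t}{Q_{t-1}}\le\exp\Big(-\frac\eta{16q^2}\binom L2\av{N_{12}}_{t-1}+\frac{C\xi_t^2}t\Big).
\end{equation}

The gain in \eqref{Qdrift} is quadratic in $L$, while dividing by $R_t^{L+1}$ has a cost that is only linear in $L$. Choose $L=L(m,\eta)$ such that
\[
\frac\eta{16}\binom L2\ge(L+1)A,
\]
and then choose $q_0$ large enough for Lemma \ref{lyap}, both with this $L$ and with $L=2$. Put $\theta=1/(L+2)$ and $\Phi_t=(Q_t/R_t^{L+1})^\theta$. By H\"older's inequality, \eqref{Qdrift} and Lemma \ref{ratio},
\[
\E_{t-1}\frac{\Phi_t}{\Phi_{t-1}}\le\Big(\E_{t-1}\frac{Q_t}{Q_{t-1}}\Big)^{\theta}\big(\E_{t-1}X_t^{-1}\big)^{(L+1)\theta}\le e^{C\xi_t^2/t}.
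\]
Since $R_t\ge2^{-t}$, we have $\Phi_T\le e^{CT}$. Also $\Phi_n\ge R_n^{-\theta}$. The proposition now follows from \eqref{logsum}. \qed

\subsection{Discussion}

For $G(n,d/n)$, small subgraph conditioning shows that the logarithm of the normalized number of colourings has bounded fluctuations \cite{BCE}. Section \ref{seclow} replaces that argument. It needs only polynomial bounds on moments, and does not require any information about the cycle counts.

The proof has three limitations. We have not made $q_0$ explicit. The condition $\delta>0$ is needed for the contraction of the quadratic part of the potential, and we make no claim for $\delta\le0$. Finally, the argument gives a counting algorithm but no sampler, since fixing the colour of a vertex breaks the symmetry between colours.

\section{Proof of Theorem \ref{transition}}\label{sec3}

\subsection{Proof of part (a)}

Use the notation of Section \ref{seclow} with $L=2$, and assume $q^2\ge32A$. Let $D_t=-\Ep\log R_t$. For $t\ge T$, Jensen's inequality gives
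\[
\frac t4\av{N_{12}}_t\le t\av{\varphi_t}_t\le\log Q_t-2\log R_t ,
\]
and \eqref{iter} gives $\Ep Q_t\le Kt^C$. By Lemma \ref{ratio} and Jensen's inequality again,
\[
D_{t+1}-D_t\le\frac A{q^2}\,\Ep\av{N_{12}}_t\le\frac1{8t}\big(\log(Kt^C)+2D_t\big).
\]
Since $D_T\le T\log2$, iteration yields $D_n\le Kn^{1/4}$. Proposition \ref{upper} gives $\Ep(\log R_n)^+\le K+C\log n$. Hence $\Ep|\log R_n|\le Kn^{1/4}$, which proves (a). \qed

\subsection{Proof of part (b)}

We construct an event that is typical for $G_n$ but exponentially unlikely when a colouring is planted. The event expresses that the colours of the oldest vertices cannot be used to predict the later edges. For $q>m+1$, the assumption $(q-1)^2<2mb/\delta$ is equivalent to
\[
a:=\chi\Big(1-\frac m{(q-1)^2}\Big)\in\Big(0,\frac12\Big).
\]
Put $\lambda_0=1/\big(2q^3(1+1/a)^2\big)$. Since $2a<1$, we can choose $\gamma\in(0,1)$ such that
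\begin{equation}\label{gamma}
(1-\gamma)\,\frac{\lambda_0\gamma^{2a}}{2q^3}>2\gamma\log q .
\end{equation}
Let $n_0=\lceil\gamma n\rceil$. All probabilities below are conditional on $\psi$.

\paragraph{A typical event.}
For $\bar\sigma\in[q]^{n_0}$, define
\[
\mu_v=\one_{\{\bar\sigma_v=1\}}-\frac1q\quad(v\le n_0),\qquad
\mu_t=-\frac1{q-1}\sum_{j=1}^m\mu_{U_{t,j}}\quad(t>n_0).
\]
Then $|\mu_v|\le1$ for all $v$. Put
\[
I_t=\mu_{U_{t,1}}\mu_{U_{t,2}},\qquad \bar\mu_t=\sum_v\pi_t(v)\mu_v,\qquad V_t=\sum_v\pi_t(v)\mu_v^2 .
\]
Given the past, $I_t$ has mean $\bar\mu_{t-1}^2$ and second moment $V_{t-1}^2$. Since $e^y\le1+y+y^2$ for $|y|\le1$, the variable
\[
M(\bar\sigma)=\exp\sum_{t=n_0+1}^n\big(\lambda_0I_t-\lambda_0\bar\mu_{t-1}^2-\lambda_0^2V_{t-1}^2\big)
\]
has mean at most $1$. By a union bound, the event
\[
\mathcal E_n=\Big\{\max_{\bar\sigma}M(\bar\sigma)\le n^2q^{n_0}\Big\}
\]
has probability at least $1-n^{-2}$.

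\paragraph{The planted law.}
Let $\Q$ be the following law of a colour assignment and a graph. The colours $\sigma_t$ are independent and uniform. Given the colours, the $U_{t,j}$ are independent, and $U_{t,j}$ has law $\pi_{t-1}$ conditioned on having a colour different from $\sigma_t$. If no such vertex exists, use $\pi_{t-1}$ itself.

Let $f_t$ be as in \eqref{f}, with $L=1$ and $z_1=1$. A change of measure, H\"older's inequality and case (II) of \eqref{iter} give
\begin{equation}\label{planted}
\Ep[R_n\one_{\mathcal E_n}]=\E_{\Q}\Big[\one_{\mathcal E_n}\prod_{t=2}^nf_t^m\Big]\le Kn^C\,\Q(\mathcal E_n)^{1/(m+1)} .
\end{equation}

\begin{lemma}\label{test}
There is a constant $c>0$ such that, almost surely, $\Q(\mathcal E_n)\le e^{-cn}$ for all large $n$.
\end{lemma}

Given the lemma, \eqref{planted} and Markov's inequality show that, for some constant $c'>0$, the probabilities of the events $\mathcal E_n\cap\{R_n>e^{-c'n}\}$ are summable. The probabilities of the complements of $\mathcal E_n$ are summable too. Part (b) follows from the Borel--Cantelli lemma.

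\begin{proof}[Proof of Lemma \ref{test}]
By \eqref{series} and summation by parts, almost surely as $u\to\infty$,
\begin{equation}\label{gains}
\sup_{v\ge u}\Big|\sum_{u<t\le v}\psi_t-\chi\log\frac vu\Big|\to0,\qquad
\limsup\, u\sum_{t>u}\psi_t^2<2 .
\end{equation}
We work under $\Q$, and take $\bar\sigma$ to be the restriction of $\sigma$ to $[n_0]$. Define
\[
\vartheta_v=\big(\mu_v^i\one_{\{\sigma_v=y\}}\big)_{i\in\{0,1,2\},\,y\in[q]},\qquad
\Theta_t=\sum_v\pi_t(v)\vartheta_v ,
\]
where $\mu_v^0=1$. For $t>n_0$ we have $\Theta_t=\Theta_{t-1}+\psi_t(\vartheta_t-\Theta_{t-1})$. Given the past and $\sigma_t=y$, the variables $\mu_{U_{t,j}}$ are independent, with $i$th moment
\[
\sum_{y'\ne y}\Theta_{t-1}^{i,y'}\Big/\sum_{y'\ne y}\Theta_{t-1}^{0,y'},\qquad i=1,2.
\]
Consequently, given the past, $\vartheta_t$ and $I_t$ have means $H(\Theta_{t-1})$ and $H_0(\Theta_{t-1})$, where $H$ and $H_0$ are Lipschitz on the region in which each colour has weight at most $1/2$.

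Let $\Theta(\tau)$ solve $\Theta'=\chi(H(\Theta)-\Theta)$ with $\Theta(0)=\E_{\Q}\vartheta_1$. Substitution shows that
\[
\Theta^{0,y}(\tau)=\frac1q,\qquad
\Theta^{1,y}(\tau)=\frac{e^{-a\tau}}q\Big(\one_{\{y=1\}}-\frac1q\Big),\qquad
H_0(\Theta(\tau))=\frac{e^{-2a\tau}}{q^2(q-1)} .
\]
In particular $\sum_y\Theta^{1,y}=0$. The function $V=\sum_y\Theta^{2,y}$ satisfies
\[
V'=-aV+\chi\frac{m(m-1)}{(q-1)^2}H_0(\Theta)\le-aV+e^{-2a\tau},\qquad V(0)\le1,
\]
and so $V(\tau)\le(1+1/a)e^{-a\tau}$. By the choice of $\lambda_0$,
\begin{equation}\label{rate}
\lambda_0H_0(\Theta(\tau))-\lambda_0^2V(\tau)^2\ge\frac{\lambda_0e^{-2a\tau}}{2q^3}\ge\frac{\lambda_0\gamma^{2a}}{2q^3},
\qquad 0\le\tau\le\log(1/\gamma).
\end{equation}

We claim that for every $\omega>0$ there is a constant $c>0$ such that, for large $n$, with $\Q$-probability at least $1-e^{-cn}$,
\begin{equation}\label{fluid}
\max_{n_0\le t\le n}\big\|\Theta_t-\Theta(\log(t/n_0))\big\|\le\omega,\qquad
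\Big|\sum_{t=n_0+1}^n\big(I_t-H_0(\Theta_{t-1})\big)\Big|\le\omega n .
\end{equation}
First consider $\Theta_{n_0}$, which is a weighted average of bounded i.i.d.\ vectors. Fix a small $\gamma'>0$. By \eqref{gains}, the vertices up to $\gamma'n_0$ have total weight at most $(\gamma')^\chi+o(1)$. The squares of the other weights sum to at most $2/\lfloor\gamma'n_0\rfloor$. By Hoeffding's inequality, $\Theta_{n_0}$ is within any fixed distance of $\Theta(0)$, except with exponentially small probability.

Next, stop the process if it leaves the Lipschitz region. The martingale $\sum_{n_0<u\le t}\psi_u(\vartheta_u-H(\Theta_{u-1}))$ has increments whose squared bounds sum to $O(1/n)$, by \eqref{gains}. The maximal Azuma--Hoeffding inequality shows that it stays below any fixed positive level, except with exponentially small probability. The recursion for $\Theta_t$ is thus an Euler scheme for $H(\Theta)-\Theta$ with a uniformly small perturbation. Its step sizes $\psi_t$ have sum $\chi\log(t/n_0)+o(1)$ up to time $t$, and their squares have sum $o(1)$. Gr\"onwall's inequality gives the first bound in \eqref{fluid}, and for small $\omega$ it also shows that the process is not stopped. The second bound is another application of the Azuma--Hoeffding inequality. This proves the claim.

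On the event \eqref{fluid}, the estimate \eqref{rate} gives
\[
\frac1n\log M(\bar\sigma)\ge(1-\gamma)\frac{\lambda_0\gamma^{2a}}{2q^3}-C\omega-o(1).
\]
By \eqref{gamma}, the right side exceeds $2\gamma\log q$ when $\omega$ is small and $n$ is large. Then $M(\bar\sigma)>n^2q^{n_0}$, so $\mathcal E_n$ fails.
\end{proof}

\end{document}
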